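# Resolvent asymptotics of Coulomb Hamiltonians at an arbitrary two-cluster threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notation

### 1.1 Scope and results

The zero-energy behaviour of a one-body resolvent is governed by the tail of the potential. Short-range tails are treated in [JK], attractive Coulomb tails in [FS, Sk, IT], repulsive ones in [Na, Ya], and inverse-square tails in [Wa2, SW1]. At a two-cluster threshold of an $N$-body Coulomb Hamiltonian all these tails can occur together, coupled to each other and to the channels already open.

After the work [Wa1] on the lowest threshold, this problem was studied by Skibsted and Wang [SW], whose results are to our knowledge the best available. They prove a Rellich type theorem [SW, Theorem 1.1] and, in the presence of a resonance, a two-term resolvent expansion [SW, Theorem 1.2]. The expansion has four hypotheses.

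* **(H1)** The channel subspaces form a direct sum, and the threshold is not an eigenvalue of a certain reduced Hamiltonian. Without this, the proof of their Rellich theorem is only sketched.
* **(H2)** The threshold eigenfunctions lie in $L^2_t$ for some $t>3/2$.
* **(H3)** No channel is attractive.
* **(H4)** No neutral channel has an inverse-square tail.

They leave open whether (H2) is redundant, describe an obstruction to removing (H3), and expect oscillations below the Hardy limit. We determine the singular part of the resolvent with none of these hypotheses. We also show that (H2) can fail, and that the expansion then needs an additional term.

Let
$$H=-\sum_{j=1}^N\frac{\Delta_{x_j}}{2m_j}+\sum_{i<j}\frac{q_iq_j}{|x_i-x_j|}+\sum_{j,m}\frac{q_jq_m^{\rm ncl}}{|x_j-R_m|},\qquad x_j\in\mathbb R^3. \tag{1.1}$$
Either $N\ge2$ and there is at least one fixed nucleus, or $N\geq3$, there is none, and the centre of mass is removed. Standard notation is recalled in Subsection 1.2.

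Let $\lambda_0$ be a *two-cluster threshold*: an eigenvalue of some $H^a$ with $\#a=2$ and of none with $\#a\ge3$. Put
$$L=H-\lambda_0,\qquad R(z)=(L-z)^{-1}.$$
Let $\widetilde{\mathcal A}$ be the set of two-cluster decompositions with $E_a:=\ker(H^a-\lambda_0)\ne0$, and let $P^a$ project onto $E_a$. A function $\mathbf X_a\to E_a$ is also regarded as a function on $\mathbf X$. With $x_a=r\omega$, $r=|x_a|$,
$$P^aI_aP^a=Z_ar^{-1}+Q_a(\omega)r^{-2}+O(r^{-3}),\qquad Z_a\in\mathbb R .$$
As in [SW], $\widetilde{\mathcal A}$ splits into the attractive, repulsive and neutral channels $\mathcal A_1,\mathcal A_2,\mathcal A_3$, according as $Z_a<0$, $Z_a>0$ or $Z_a=0$.

Write the eigenvalues of $\bigoplus_{a\in\mathcal A_3}(-\Delta_\omega+Q_a+\frac14)$ on $\bigoplus_{a\in\mathcal A_3}L^2(\mathbb S^2;E_a)$ as $\nu^2$, with $\nu\in[0,\infty)\cup i(0,\infty)$. We call these $\nu$ the *exponents* and denote the eigenspaces by $\mathcal S_\nu$. If $\nu$ is not an exponent, $\mathcal S_\nu=0$.

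Let $\mathcal N_s$ be the space of locally $H^1$ solutions of $Lu=0$ in
$$\sum_{\mathcal A_1}\mathcal B^*_{3/4,0}(\mathbf X_a;E_a)+\sum_{\mathcal A_2}L^2_{-\infty}(\mathbf X_a;E_a)+\sum_{\mathcal A_3}L^2_{-s}(\mathbf X_a;E_a)+\mathcal B^*_{1/2,0}(\mathbf X). \tag{1.2}$$
Define $\mathcal E$ in the same way, with the third sum replaced by $\sum_{\mathcal A_3}L^2_{-1}(\mathbf X_a;E_a)+1_{r>1}r^{-1/2}\mathcal S_0$. For $\nu\geq0$ put $\mathcal E_\nu=\mathcal E\cap L^2_{(\nu-1)^-}$.

**Theorem 1.1.** *For any two-cluster threshold:*

1. *$\mathcal N_s$ has finite dimension for every $s\in\mathbb R$. So has $\mathcal E$, and $\mathcal E=\mathcal E_0$.*
2. *For $u\in\mathcal E_\nu$ there are unique $\ell_\mu u\in\mathcal S_\mu$, $\nu\le\mu<\nu+1$, such that*
$$u-1_{r>1}\sum_\mu r^{-1/2-\mu}\ell_\mu u\in L^2_{\nu^-}.$$
*In particular $\dim(\mathcal E/\ker L)\le\sum_{0\le\mu\le1}\dim\mathcal S_\mu$.*
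3. *If $\mathcal A_3=\emptyset$, then $\mathcal E\subset L^2_\infty$.*

In [SW] the repulsive and neutral components must lie at least in $L^2_{(-3/2)^+}$. Here any polynomial growth is allowed.

We choose a basis $(u_j)$ of $\mathcal E$, with *levels* $\nu_j$, as follows.

* For each exponent $\nu\in[0,1]$ take elements of $\mathcal E_\nu$ whose images under $\ell_\nu$ form an orthonormal basis of $\ell_\nu\mathcal E_\nu$. Give them the level $\nu$.
* Add an orthonormal basis of $\ker L$. Its level is the largest $\nu\le3/2$ with $\ker L\subset\mathcal E_\nu$. This level exceeds $1$.

Set $\ell_\mu u_j=0$ for $\mu\notin[\nu_j,\nu_j+1)$, and $c^\mu_{ij}=\langle\ell_\mu u_i,\ell_\mu u_j\rangle$. Let $\mathcal G_{ij}=0$ if $\nu_i+\nu_j\le1$. Otherwise let
$$\mathcal G_{ij}=\lim_{R\to\infty}\Big(\int_{|x|<R}\bar u_iu_j-\sum_{\mu<1}c^\mu_{ij}\frac{R^{2-2\mu}}{2-2\mu}-c^1_{ij}\log R\Big).$$
The limit exists by Theorem 1.1.

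Put $\kappa=\sqrt{-z}$ with $\operatorname{Re}\kappa>0$, and $N_0=\log(2/\kappa)-C_E$, where $C_E$ is Euler's constant. Define
$$\gamma_0=\frac1{N_0},\qquad\gamma_1=\kappa^2N_0,\qquad\gamma_\mu=2^{1-2\mu}\frac{\Gamma(1-\mu)}{\Gamma(\mu)}\kappa^{2\mu}\quad(0<\mu<2,\ \mu\ne1),$$
$$M_0(z)_{ij}=\kappa^2\mathcal G_{ij}+\sum_{0\le\mu<2}\gamma_\mu\,c^\mu_{ij}. \tag{1.3}$$
Let $d_j=\gamma_{\nu_j}$ if $\nu_j\le1$, and $d_j=\kappa^2=-z$ otherwise.

Finally fix $\vartheta\in(0,\pi)$ and let $\mathcal Z=\{0<\arg z<\vartheta\}$. If $\mathcal A_1=\emptyset$ and all exponents are real, $\vartheta=\pi$ is also allowed.

**Theorem 1.2.** *Let $\lambda_0$ be any two-cluster threshold and $s>1$. The following hold in $\mathcal L(L^2_s,L^2_{-s})$ as $z\to0$ in $\mathcal Z$.*

1. *With $o(1)$ denoting vectors that tend to zero in $L^2_{-s}$,*
$$R(z)=\sum_jd_j(z)^{-1}\,|u_j+o(1)\rangle\langle u_j+o(1)|+O(1).$$
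*In particular $R(z)$ is bounded if and only if $\mathcal E=0$.*
2. *Let $\theta=\max_j(\frac12-|\nu_j-1|)_+$ and $\theta_s=\max\{\theta,\frac12(\theta+\frac32-s)\}$. For every $\epsilon>0$,*
$$R(z)=\sum_{i,j}\big(M_0(z)^{-1}\big)_{ij}|u_i\rangle\langle u_j|+O(|z|^{-\theta_s-\epsilon}).$$
3. *Suppose $\mathcal E=0$. If all exponents are real, $R(z)$ converges. Otherwise, on each ray, $R(z)$ is asymptotic to a non-constant quasi-periodic function of $\log|z|$.*

If $\mathcal A_1=\emptyset$ and all exponents are real, part 1 with $\vartheta=\pi$ shows that eigenvalues of $H$, embedded or not, do not accumulate at $\lambda_0$.

Under (H4) alone the formula becomes a direct extension of [SW, Theorem 1.2]. Let $\Pi_H$ be the orthogonal projection onto $\ker L$.

**Corollary 1.3.** *Suppose $Q_a=0$ for all $a\in\mathcal A_3$, and put $\ell=\ell_{3/2}\Pi_H$. There are resonance states $u_1,\dots,u_n$, forming a basis of $\mathcal E/\ker L$, such that for $s>1$ and $\epsilon>0$*
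$$R(z)=-\frac{\Pi_H}z+\frac i{\sqrt z}\Big(\sum_{j=1}^n|u_j\rangle\langle u_j|+\ell^*\ell\Big)+O\big(|z|^{-\frac12(\frac32-s)_+-\epsilon}\big).$$
*The term $\ell^*\ell$ vanishes if and only if $\ker L\subset L^2_{1/2}$.*

So in this setting the formula of [SW] holds exactly when (H2), weakened to $t=1/2$, holds. The extra term is the $N$-body counterpart of the $p$-wave term of [JK], and it does occur.

**Proposition 1.4.** *There is a Hamiltonian (1.1), with $N=2$ and three nuclei, whose lowest threshold is a two-cluster threshold with a single channel, with $Z_a=0$ and $Q_a=0$, and which has a threshold eigenfunction not in $L^2_{1/2}$.*

Removing the threshold and proving a Mourre estimate for the resulting operator is the strategy of [SW]; compare also [AHS]. The functions $\gamma_\mu$ are familiar from the one-body problem [Wa2], and oscillations were found for radial one-body potentials in [SW1].

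Our proof differs from [SW] in two ways. A Birman–Schwinger formula replaces the Feshbach projection, which disposes of (H1). The singular part is computed from quasi-modes and a finite-rank absorbing term, which needs neither decay of eigenfunctions nor a comparison of algebraic and geometric multiplicities. We do not treat thresholds of three or more clusters, and we do not claim that $\theta_s$ is optimal.

### 1.2 Spaces and notation

We use the mass-weighted metric on the configuration space $\mathbf X$, so that $H=-\Delta+V$. For a cluster decomposition $a$ we have $\mathbf X=\mathbf X^a\oplus\mathbf X_a$ and $H=H^a-\Delta_{x_a}+I_a$. If $\#a=2$, then $\dim\mathbf X_a=3$.

Let $H^k_s=\langle x\rangle^{-s}H^k$, $L^2_s=H^0_s$, $L^2_{s^-}=\bigcap_{t<s}L^2_t$, $L^2_{s^+}=\bigcup_{t>s}L^2_t$, $L^2_\infty=\bigcap_sL^2_s$ and $L^2_{-\infty}=\bigcup_sL^2_s$. The Besov space $\mathcal B_s^*$, dual to $\mathcal B_s$, is defined by $\|1_{|x|<R}u\|=O(R^s)$, and $\mathcal B^*_{s,0}$ by $\|1_{|x|<R}u\|=o(R^s)$.

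Inner products are antilinear in the first slot. We put $k=|\kappa|$, and a bound $k^{b-}$ means a bound $C_\epsilon k^{b-\epsilon}$ for every $\epsilon>0$. Elliptic regularity in weighted spaces is used without comment. Since $\lambda_0$ is not a threshold of $H^a$, the space $E_a$ is finite-dimensional and contained in $H^2_\infty$ [PSS, FH].

## 2. Reduction to a one-body problem

### 2.1 The channel map

For small $\delta_0$ and large $R_0>1$, the cones $C_a=\{r\ge R_0,\ |x^a|\le\delta_0r\}$, $a\in\widetilde{\mathcal A}$, are disjoint. On $C_a$,
$$I_a=Z_ar^{-1}+D_a(\omega,x^a)r^{-2}+O(\langle x^a\rangle^2r^{-3}),$$
where $D_a$ is affine in $x^a$ and $P^aD_aP^a=Q_a$. Choose a smooth real $\chi_a$ supported in $C_a$, homogeneous of degree zero for large $r$, and equal to $1$ where $r\ge2R_0$ and $|x^a|\le\delta_0r/2$.

Let $\mathcal H$, $h$ and $J:\mathcal H\to L^2(\mathbf X)$ be built from the following summands.

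* For $a\in\mathcal A_1\cup\mathcal A_2$ (the *Coulomb channels*): $L^2(\mathbf X_a;E_a)$, with $h_a=-\Delta+Z_a\langle x_a\rangle^{-1}$ and $J_af=\chi_af$.
* For $a\in\mathcal A_3$: $L^2(\{r>1\};E_a)$, with $h_a=-\Delta+Q_ar^{-2}$ under the Dirichlet condition, and $J_af=\chi_af$.
* A space $\mathbb C^d$, with $h_0=1$ and a map $J_0:\mathbb C^d\to C_c^\infty(\mathbf X)$ chosen in Lemma 3.1.

The space $\mathcal H_{s,t}$ has weight $s$ in the neutral channels and weight $t$ in the Coulomb channels, and $\mathcal H_s=\mathcal H_{s,s}$. The maps $J$ and $J^*$ preserve weights. Define $B_0$ by
$$LJ=Jh+B_0,\qquad J^*L=hJ^*+B_0^*. \tag{2.1}$$
If $h_a=-\Delta+V_a^{\rm mod}$, then $B_0f=\chi_a(I_a-V_a^{\rm mod})f+[-\Delta,\chi_a]f$ in channel $a$.

Call an operator *negligible* if it maps $H^1_{-m}$ boundedly into $L^2_m$ for every $m$, in the relevant spaces. The decay of $E_a$ and the expansion of $I_a$ give the following.

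**(B)** $J^*J-1$ is negligible. Up to negligible operators, $B_0$ and $B_0^*$ improve weights by $2$. Up to negligible operators, $J^*B_0$ and $B_0^*J$ are channel-diagonal multiplications, of size $O(r^{-3})$ in the neutral channels and $O(r^{-2})$ in the Coulomb channels.

For a constant $c>0$ with $h+c\ge1$, put
$$\widetilde L=L+cJJ^*,\qquad\widetilde R(z)=(\widetilde L-z)^{-1},\qquad g(z)=(h+c-z)^{-1}.$$
Then $\widetilde LJ=J(h+c)+B$, where $B=B_0+cJ(J^*J-1)$ also satisfies (B). For small $z$, $g(z)$ preserves all weights and gains two derivatives. Hence $b(z)=Bg(z)$ maps $\mathcal H_m$ to $L^2_{m+2}$. We write $g=g(0)$ and $b=b(0)$.

For small non-real $z$ define
$$\Lambda(z)=c\widetilde R(z)J=c\big(Jg(z)-\widetilde R(z)b(z)\big),\qquad P(z)=c-cJ^*\Lambda(z).$$
The resolvent identity for $L=\widetilde L-cJJ^*$ gives
$$R(z)=\widetilde R(z)+\Lambda(z)P(z)^{-1}\Lambda(\bar z)^*. \tag{2.2}$$
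No injectivity of $J$ is needed here. Substituting $J^*\widetilde R(z)=g(z)J^*-b(\bar z)^*\widetilde R(z)$, we find
$$P(z)=c-c^2g(z)+T(z),$$
$$T(z)=-c^2\big[(J^*J-1)g(z)-g(z)J^*b(z)+b(\bar z)^*\widetilde R(z)b(z)\big]. \tag{2.3}$$
The inverse of $c-c^2g(z)$ is $\widehat G(z):=c^{-1}+(h-z)^{-1}$.

### 2.2 The one-body operators

Fix $s\in(1,3/2)$ and put $\mathcal X=\mathcal H_{s,7/8}$. Let $\mathcal D$ be the class of channel functions occurring in the definition of $\mathcal E$, together with the summand $\mathbb C^d$.

Let $\beta=(\beta_\sigma)$ consist of one number $|\beta_\sigma|<1$ for each imaginary exponent $i\sigma$; there are finitely many. Put
$$\beta_\sigma(z)=\frac{\Gamma(i\sigma)}{\Gamma(-i\sigma)}\Big(\frac\kappa2\Big)^{-2i\sigma},\qquad\text{so that}\quad|\beta_\sigma(z)|=e^{-\sigma(\pi-\arg z)}.$$
For $z\in\mathcal Z$ these parameters stay in a compact subset of the open polydisc.

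**Lemma 2.1.** *There are operators $G_\beta\in\mathcal L(\mathcal X,\mathcal X^*)$, analytic in $\beta$, with the following properties.*

1. *$(h-z)^{-1}-G_{\beta(z)}\to0$ in norm as $z\to0$ in $\mathcal Z$. Moreover $\operatorname{Im}G_\beta\ge0$, and $G_\beta$ and $G_\beta^*$ are right inverses of $h$.*
2. *If $\varphi\in\mathcal X$ and $\operatorname{Im}\langle\varphi,G_\beta\varphi\rangle=0$, then $G_\beta\varphi\in\mathcal D$.*
3. *If $f\in\mathcal D$ satisfies the Dirichlet condition and $hf\in\mathcal X$, then $f=G_\beta hf$.*
4. *In a Coulomb channel, $f\in\mathcal D$ and $hf\in L^2_t$ imply $f\in L^2_{(t-3/2)^-}$. Here $t>3/4$ in the attractive case, and $t$ is arbitrary in the repulsive case.*
5. *In a neutral channel, let $f\in L^2_m$ and $hf\in L^2_{m'+2}$, with $m<m'$. Then $f=f_1+f_2$, where $f_2\in L^2_{m'^-}$ and $\nabla f_2\in L^2_{(m'+1)^-}$. The function $f_1\in L^2_m$ is a combination of those finitely many solutions $r^{-1/2\pm\nu}\zeta$ ($\zeta\in\mathcal S_\nu$) and $r^{-1/2}(\log r)\zeta$ ($\zeta\in\mathcal S_0$) that lie in $L^2_m\setminus L^2_{m'^-}$.*

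*Proof.* **I. Attractive channels.** We use three known facts, which come from [FS, Theorems 1.1 and 4.1] and [Sk] and are collected in [SW, Subsection 4.1.2]. Let $t>3/4$.

* The resolvent converges in $\mathcal L(L^2_t,L^2_{-t})$ as $z\to0$ in $\mathcal Z$. Call the limit $G^+$ and put $G^-=(G^+)^*$.
* If $\varphi\in L^2_t$ and $G^+\varphi=G^-\varphi$, then $G^+\varphi\in L^2_{(t-3/2)^-}$.
* If $f\in\mathcal B^*_{3/4,0}$ and $hf\in L^2_t$, then $f=G^\pm hf$.

Since $\operatorname{Im}G^+\ge0$, the equality $\operatorname{Im}\langle\varphi,G^+\varphi\rangle=0$ forces $G^+\varphi=G^-\varphi$. This gives 1–4.

**II. Repulsive channels.** Apply the identity
$$\operatorname{Re}\langle\Theta^2f,hf\rangle=\|\nabla(\Theta f)\|^2+\big\langle\Theta f,(Z_a\langle x\rangle^{-1}-|\nabla\log\Theta|^2)\Theta f\big\rangle$$
with regularized powers $\Theta$ of $\langle x\rangle$. It shows that $f\in L^2_{-\infty}$ and $hf\in L^2_t$ imply $f\in L^2_{t-1}$. So $h$ is injective on $L^2_{-\infty}$, and $h^{-1}$ maps $L^2_t$ to $L^2_{t-1}$.

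For $\operatorname{Re}z\ge0$ and $t>3/4$, the resolvent converges to $h^{-1}$ in $\mathcal L(L^2_t,L^2_{-t})$; see [Na, Ya] and [SW, Section 5.3]. For $\operatorname{Re}z\le0$ it is bounded in $\mathcal L(L^2_{1/2},L^2_{-1/2})$ by coercivity. Convergence there follows from $(h-z)^{-1}-h^{-1}=z(h-z)^{-1}h^{-1}$ and interpolation. This gives 1–4.

**III. Neutral channels.** On the sector $\mathcal S_\nu$ the resolvent has the kernel $(rr')^{-1/2}p(r_<)q(r_>)$ with respect to $r'^2dr'$, where
$$p(r)=I_\nu(\kappa r)K_\nu(\kappa)-K_\nu(\kappa r)I_\nu(\kappa),\qquad q(r)=K_\nu(\kappa r)/K_\nu(\kappa).$$
The asymptotics of Bessel functions at $0$ and $\infty$ give $|p(r_<)q(r_>)|\le C_\nu(1+\log r_<)$ for small $z\in\mathcal Z$. For $\nu=i\sigma$ this uses that $|K_\nu(\kappa)|$ is bounded below, which holds because $|\beta_\sigma(z)|$ stays away from $1$.

Up to errors tending to zero pointwise, $(p,q)$ equals

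* $\big((r^\nu-r^{-\nu})/2\nu,\ r^{-\nu}\big)$ for $\nu>0$;
* $(\log r,\ 1)$ for $\nu=0$;
* $\big(\sigma^{-1}\sin(\sigma\log r),\ (r^{i\sigma}+\beta_\sigma r^{-i\sigma})/(1+\beta_\sigma)\big)$ for $\nu=i\sigma$, with $\beta=\beta(z)$.

These pairs define $G_\beta$. Since $s>1$, dominated convergence gives Hilbert–Schmidt convergence in each sector.

To sum over sectors we use a multiplier, as in [BPST]. Suppose $-y''+(\nu^2-\frac14)r^{-2}y+\kappa^2y=\varphi$ with $y(1)=0$ and $\nu>1/2$. Put $v=e^{\kappa r}y$ and $\tau=\operatorname{Re}\kappa$. Multiply the equation for $v$ by $re^{-2\tau r}\bar v'$, integrate and take real parts. The boundary term is nonnegative, so
$$\int_1^\infty e^{-2\tau r}(\tfrac12+\tau r)\big(|v'|^2+(\nu^2-\tfrac14)r^{-2}|v|^2\big)dr\le\|r\varphi\|\,\|e^{-\tau r}v'\|.$$
Hence $(\nu^2-\frac14)\|y/r\|^2\le\|r\varphi\|^2$. The sector norms therefore tend to zero as $\nu\to\infty$, uniformly in $z$, and the norm convergence follows.

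Let $p_\sigma$ be the map $\zeta\mapsto r^{-1/2}\sigma^{-1}\sin(\sigma\log r)\zeta$ on $\mathcal S_{i\sigma}$. In the neutral channels the kernels show that
$$G_\beta=(\text{a symmetric operator independent of }\beta)+\sum_\sigma i\sigma\frac{1-\beta_\sigma}{1+\beta_\sigma}\,p_\sigma p_\sigma^*. \tag{2.4}$$
Each coefficient has positive imaginary part. This proves 1.

For $\varphi\in L^2_s$, the sectors $\nu>0$ of $G_\beta\varphi$ sum to an element of $L^2_{-1}$, by Schur's test in the variable $\log r$. The sector $\nu=0$ lies in $r^{-1/2}\mathcal S_0+L^2_{-1}$. The sector $i\sigma$ lies in $r^{-1/2}q\,p_\sigma^*\varphi+L^2_{-1}$. The hypothesis of 2 forces $p_\sigma^*\varphi=0$, so 2 follows.

In 3, each sector of $f-G_\beta hf$ is a multiple of $r^{-1/2}p$. The asymptotics just listed force this multiple to vanish, because $p$ and $q$ are linearly independent.

Finally, 5 is the standard expansion on a cone [Ko], obtained by shifting the contour of the Mellin transform. ∎

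Since $G_\beta$ and $G_\beta^*$ are right inverses of $h$, we have
$$G_\beta=g+cgG_\beta=g+cG_\beta g. \tag{2.5}$$
We put $\widehat G_\beta=c^{-1}+G_\beta$.

## 3. Spectral analysis of $\widetilde L$ near zero

Let $A=-\frac i2(x\cdot\nabla+\nabla\cdot x)$. The Coulomb Hamiltonian is of class $C^2(A)$, and $[H,A]$ is a bounded form on $H^1$. Since $E_a\subset H^2_\infty$, the first two commutators of $JJ^*$ with $A$ are bounded. So $\widetilde L$ has the same two properties.

**Lemma 3.1.** *One can choose $J_0$ and $c$ so that $\widetilde L$ satisfies a strict Mourre estimate at $0$.*

*Proof.* **I.** Let $\varrho_S(\lambda)$ and $\tilde\varrho_S(\lambda)$ be the best constants in the Mourre estimate for $S$ at $\lambda$, without and with a compact error. We use the following facts from [PSS] and [ABG, Chapters 7–9].

* $\varrho_S$ is lower semicontinuous, and it equals $\tilde\varrho_S$ away from eigenvalues.
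* $\varrho_{H^a}\ge0$ everywhere, and $\tilde\varrho_{H^a}>0$ away from the thresholds of $H^a$.
* The function $\varrho$ of $S\otimes1+1\otimes(-\Delta)$ is $\inf_{t\ge0}(\varrho_S(\lambda-t)+2t)$.

For $\#a=2$ put $\widetilde H^a=H^a+cP^a$, with $P^a=0$ if $a\notin\widetilde{\mathcal A}$. Near energies $\lambda\le\lambda_0$, the spectral projections of $\widetilde H^a$ are those of $H^a$ multiplied by $1-P^a$. Also $(1-P^a)[P^a,A](1-P^a)=0$, and $\lambda_0$ is not an eigenvalue of $\widetilde H^a$. Hence $\varrho_{\widetilde H^a}\ge0$ on $(-\infty,\lambda_0]$ and $\varrho_{\widetilde H^a}(\lambda_0)>0$. It follows that $\widetilde H_a=\widetilde H^a-\Delta_{x_a}$ satisfies a strict Mourre estimate at $\lambda_0$.

Let $\sum_{\#a=2}j_a^2=1$ be the usual partition of unity, homogeneous of degree zero at infinity. The operators $(JJ^*-P^a\otimes1)j_a$ and $[JJ^*,j_a]$ are $O(\langle x\rangle^{-1})$. The same holds with $JJ^*$ and $P^a\otimes1$ replaced by their commutators with $A$.

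Thus, if $u_n$ is normalized and weakly null and $\widetilde Lu_n\to0$, then $(\widetilde H_a-\lambda_0)j_au_n\to0$ and
$$\langle u_n,i[\widetilde L,A]u_n\rangle=\sum_a\langle j_au_n,i[\widetilde H_a,A]j_au_n\rangle+o(1).$$
So $\tilde\varrho_{\widetilde L}(0)>0$ for every choice of $c$ and $J_0$.

**II.** First take $J_0=0$. The space $\ker L\cap\ker J^*$ lies in $\ker\widetilde L$, so it is finite-dimensional by Step I. Choose $J_0$ with $J_0^*$ injective on this space. For the new $J$ we have $\ker L\cap\ker J^*=0$.

If $u$ and $u'$ are nonzero null vectors of $\widetilde L$ for constants $c\ne c'$, then $(c-c')\langle J^*u,J^*u'\rangle=0$, while $J^*u\ne0\ne J^*u'$. By separability, $\ker\widetilde L=0$ for all but countably many $c$. For such $c$ the Mourre estimate is strict. ∎

We fix these choices from now on.

**Lemma 3.2.** *Let $t>1/2$.*

1. *$\widetilde R(z)$ has limits $\widetilde R^\pm$ in $\mathcal L(L^2_t,H^2_{-t})$ as $z\to0$ with $\pm\operatorname{Im}z>0$. Moreover $\widetilde R^\pm\in\mathcal L(\mathcal B_{1/2},\mathcal B^*_{1/2})$.*
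2. *If $v\in\mathcal B^*_{1/2,0}$ is locally $H^1$ and $\psi=\widetilde Lv\in L^2_t$, then $v=\widetilde R^\pm\psi$.*
3. *If $\psi\in L^2_t$ and $\operatorname{Im}\langle\psi,\widetilde R^+\psi\rangle=0$, then $\widetilde R^+\psi=\widetilde R^-\psi\in L^2_{(t-1)^-}$.*

*In particular, the function $v$ in 2 lies in $L^2_{(t-1)^-}$.*

*Proof.* **I.** The operator $S=(\widetilde L+i)^{-1}$ maps $L^2_m$ into $D(\langle A\rangle^m)$ for $0\le m\le1$, and so does $S^*$. Also
$$\widetilde R(z)=S+(z+i)S^2+(z+i)^2S\widetilde R(z)S. \tag{3.1}$$
So 1 follows from the limiting absorption principle in the Besov scale of $A$ [ABG, Chapter 7].

**II.** Let $\chi_R$ be a smooth cutoff to $|x|\lesssim R$. Then
$$\chi_Rv=\widetilde R^\pm\big(\chi_R\psi+[\widetilde L,\chi_R]v\big).$$
The commutator is supported where $|x|\asymp R$ and is $O(R^{-1})$ as a map from $H^1$ to $L^2$. So $[\widetilde L,\chi_R]v\to0$ in $\mathcal B_{1/2}$. This gives 2.

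**III.** In 3, positivity of $\operatorname{Im}\widetilde R^+$ gives $v:=\widetilde R^+\psi=\widetilde R^-\psi$. We use the following theorem of [BGS]. For a semibounded operator of class $C^2(A)$ with a strict Mourre estimate at $0$, and for $1/2<m<1$, the operators $1_{\mp A\ge0}\widetilde R^\pm$ map $D(\langle A\rangle^m)$ into the space of order $m-1$ in the scale of $A$.

Apply both signs to $S\psi$, noting that $\widetilde R^+S\psi=\widetilde R^-S\psi$. By (3.1) and duality, $v\in L^2_{(\min(t,1)-1)^-}$. This settles $t\le1$.

**IV.** For $t>1$ we use weights as in [FH]. For small $\delta>0$ let
$$\Theta=\langle x\rangle^{t-1}(1+\varepsilon\langle x\rangle)^{1-t-\delta},\qquad w=\Theta v.$$
Then $w\in H^2$ by Step III. We have $\nabla\log\Theta=\gamma x$ with $-\delta\le\langle x\rangle^2\gamma\le t-1$. On $C_a$,
$$|\log\Theta(x)-\log\Theta(x_a)|\le C|x^a|^2r^{-2},$$
so $[JJ^*,\Theta]\Theta^{-1}=O(\langle x\rangle^{-2})$. Therefore
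$$\widetilde Lw=\Theta\psi-2i\gamma Aw+Kw,$$
with $\langle x\rangle^2K$ bounded uniformly in $\varepsilon$. It follows that
$$\langle w,i[\widetilde L,A]w\rangle=-2\operatorname{Im}\langle\widetilde Lw,Aw\rangle\le4\delta\|\langle x\rangle^{-1}Aw\|^2+C\big(\|\psi\|_{L^2_t}+\|\langle x\rangle^{-1}w\|\big)\|w\|_{H^1}.$$
The equality is justified by inserting $\chi_R$. The resulting error is bounded by the squared $H^1$ norm of $w$ on $|x|\asymp R$, which tends to zero.

The strict Mourre estimate gives
$$\|w\|_{H^1}^2\le C_0\big(\langle w,i[\widetilde L,A]w\rangle+\|\widetilde Lw\|^2\big),$$
with $C_0$ independent of $\Theta$. For small $\delta$ we obtain
$$\|w\|_{H^1}\le C\big(\|\psi\|_{L^2_t}+\|\langle x\rangle^{-1}w\|_{H^1}\big).$$
The last term can be absorbed outside a fixed ball. Letting $\varepsilon\to0$ gives $v\in L^2_{t-1}$. ∎

Since $s<3/2$, the operator $b(z)$ maps $\mathcal X^*$ into $L^2_{2-s}$ with $2-s>1/2$. By (B), Lemma 3.2 and Rellich's compactness theorem, $T(z):\mathcal X^*\to\mathcal X$ is compact and has norm limits $T^\pm$. Likewise $\Lambda(z):\mathcal X^*\to L^2_{-s}$ has norm limits $\Lambda^\pm=c(Jg-\widetilde R^\pm b)$. Passing to the limit in the definitions gives
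$$\widetilde L\Lambda^\pm=cJ,\qquad cJ^*\Lambda^\pm=c^2g-T^\pm,\qquad\operatorname{Im}T^+=-c^2b^*(\operatorname{Im}\widetilde R^+)b\le0. \tag{3.2}$$

## 4. The Rellich type theorem

*Proof of Theorem 1.1.* We may assume that the weight in the definition of $\mathcal N_s$ exceeds $1$. For a solution $u$ in one of our spaces, put $f=J^*u$ and $v=u-Jf$.

The cutoffs $\chi_a$ change a channel function only by an element of $L^2_\infty$. Hence the components of $f$ belong to the classes in (1.2), $v\in\mathcal B^*_{1/2,0}$, and $f\in\mathcal D$ if $u\in\mathcal E$. By (2.1),
$$hf=-B_0^*Jf-B_0^*v,\qquad\widetilde Lv=JB_0^*u-B_0f+cJ(1-J^*J)f. \tag{4.1}$$

**I. Coulomb channels.** Suppose $v\in L^2_m$ and a Coulomb component of $f$ lies in $L^2_n$. By (B) and Lemma 2.1.4, this component lies in $L^2_{(\min(n,m)+1/2)^-}$. In the attractive case the lemma applies because we can start from $n=-3/4-\epsilon$ and $m=-1/2-\epsilon$. Iterating, all Coulomb components lie in $L^2_{(m+1/2)^-}$, and in particular in $L^2_{0^-}$. This also shows $\mathcal E=\mathcal E_0$.

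**II. Finite codimension.** If a neutral component of $f$ lies in $L^2_n$, then the same component of $hf$ lies in $L^2_{\min(n+3,\,3/2)^-}$. By Lemma 2.1.5, on a subspace of finite codimension the component lies in $L^2_{\min(n+1,\,-1/2)^-}$. After finitely many such steps it lies in $L^2_{-1}$. So $\mathcal E\cap\mathcal N_s$ has finite codimension in $\mathcal N_s$.

**III. Asymptotics.** Let $u\in\mathcal E_\nu$, so that the neutral components lie in $L^2_{(\nu-1)^-}$. If $v\in L^2_m$, then (4.1), Step I and Lemma 3.2 give $v\in L^2_{(\min(\nu-1,m)+1)^-}$. Iterating, and using (4.1) once more, we get
$$v\in L^2_{\nu^-},\qquad f\in\mathcal H_{(\nu-1)^-,(\nu+1/2)^-},\qquad hf\in\mathcal H_{(\nu+2)^-}. \tag{4.2}$$
If $\mathcal A_3=\emptyset$, this holds for every $\nu$, which proves 3.

In the neutral channels Lemma 2.1.5 gives
$$f=\sum_{\nu\le\mu<\nu+1}r^{-1/2-\mu}\ell_\mu u+f_2,\qquad f_2\in L^2_{\nu^-},\quad\nabla f_2\in L^2_{(\nu+1)^-}. \tag{4.3}$$
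Logarithmic and oscillating terms are excluded because $f\in\mathcal D$. This is the expansion in 2. If $\ell_\nu u=0$, then $u\in\mathcal E_{\nu'}$ for some $\nu'>\nu$. Since $r^{-1/2-\mu}$ is square integrable at infinity exactly when $\mu>1$, the dimension bound follows.

**IV. $\mathcal E$ is finite-dimensional.** Let $u\in\mathcal E$. By (4.2), $f\in\mathcal X^*$ and $hf\in\mathcal X$. The function $u-cJgf=v+Jghf$ lies in $\mathcal B^*_{1/2,0}$, and $\widetilde L$ maps it to $-cbf\in L^2_{1^-}$. By Lemma 3.2.2, $u=\Lambda^+f$. So $J^*$ is injective on $\mathcal E$.

By (3.2), $-T^+f=(c-c^2g)f=cghf$. By (2.5) and Lemma 2.1.3,
$$-\widehat G_\beta T^+f=G_\beta hf=f.$$
Thus $J^*\mathcal E\subset\ker(1+\widehat G_\beta T^+)$, which is finite-dimensional because $T^+$ is compact. Together with Step II this proves 1. ∎

**Remark.** In [SW, Theorem 1.1] the neutral weights exclude all growing, logarithmic and oscillating terms. Step II therefore shows that the solution space considered there is contained in $\mathcal E$, and that $\ell_0$ vanishes on it. So Theorem 1.1 contains that theorem, including its bound on the number of resonance states.

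## 5. Resolvent asymptotics

### 5.1 A uniform bound

Let $m=\dim\mathcal E$. Since $J^*$ is injective on $\mathcal E$, we can choose $w':\mathbb C^m\to\mathcal H$ with compactly supported columns such that $w=Jw'$ satisfies $\langle w_i,u_j\rangle=\delta_{ij}$. Put
$$R_w(z)=(L-iww^*-z)^{-1}.$$
Fix a small $\delta>0$. For $1<s\le\frac32-\delta$ define
$$[\psi]_s=\|\psi\|_{L^2_{1/2+\delta}}+\|J^*\psi\|_{\mathcal H_{s,7/8}},\qquad[\psi]=[\psi]_{3/2-\delta}.$$

**Proposition 5.1.** *For small $z\in\mathcal Z$ we have $|\langle\psi',R_w(z)\psi\rangle|\le C[\psi']_s[\psi]_s$.*

*Proof.* We have $L-iww^*=\widetilde L-J(c+iw'w'^*)J^*$. So (2.2) holds for $R_w$ with $T$ replaced by $T+Y$, where
$$Y=c^2(c+iw'w'^*)^{-1}-c.$$
This operator has finite rank and $\operatorname{Im}Y\le0$. If $\operatorname{Im}\langle f,Yf\rangle=0$, then $w'^*f=0$ and $Yf=0$.

We claim that $1+\widehat G_\beta(T^++Y)$ is injective on $\mathcal X^*$ for every $\beta$. Suppose $f=\widehat G_\beta\varphi$ with $\varphi=-(T^++Y)f$. Then
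$$0\le\operatorname{Im}\langle\varphi,G_\beta\varphi\rangle=\operatorname{Im}\langle f,(T^++Y)f\rangle\le0 .$$
Consequently:

* $w'^*f=0$ and $\varphi=-T^+f$;
* $G_\beta\varphi\in\mathcal D$, by Lemma 2.1.2;
* $\widetilde R^+bf\in L^2_{(1-s)^-}\subset\mathcal B^*_{1/2,0}$, by (3.2) and Lemma 3.2.3.

By (2.5), $cgf=G_\beta\varphi$, and hence $(c-c^2g)f=\varphi$. Put
$$u=\Lambda^+f=JG_\beta\varphi-c\widetilde R^+bf.$$
By (3.2), $J^*u=f$ and $Lu=0$. So $u\in\mathcal E$ and $w^*u=0$, which forces $u=0$ and $f=0$.

By the Fredholm alternative and compactness of the relevant set of $\beta$, the operator
$$(P(z)+Y)^{-1}=\big(1+\widehat G(z)(T(z)+Y)\big)^{-1}\widehat G(z)$$
is uniformly bounded from $\mathcal X$ to $\mathcal X^*$. Finally, the formula for $\Lambda$ gives $\|\Lambda(z)^*\psi\|_{\mathcal X}\le C[\psi]_s$, and likewise at $\bar z$. ∎

### 5.2 Quasi-modes

Put
$$\eta_j=k^{\min(2\nu_j,\ \nu_j+1/2)-2\delta}\quad(\nu_j>0),\qquad\eta_j=|\log k|^{-1}\quad(\nu_j=0).$$
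For small $\delta$ we have $\eta_j^2=o(|d_j|)$.

**Lemma 5.2.** *For small non-real $z$ there are $u_j(z)\in H^2_\infty$ with $w^*u_j(z)=w^*u_j$ such that, with $e_j(z)=(L-z)u_j(z)$:*

1. *$[e_j(z)]=O(\eta_j)$.*
2. *$\|u_j(z)-u_j\|_{L^2_{-s}}$ is both $o(1)$ and $O(\eta_jk^{s-3/2})$, for $1<s\le\frac32-\delta$.*
3. *$\langle u_i(\bar z),e_j(z)\rangle=M_0(z)_{ij}+O(\eta_i\eta_j)$.*

*Proof.* **I. The tails.** We drop the index $j$. Let $N_\mu=2^{\mu-1}\Gamma(\mu)\kappa^{-\mu}$ for $\mu>0$, and put $\widehat K_\mu(r)=K_\mu(\kappa r)/N_\mu$ for $\mu\ge0$. The Bessel asymptotics give:

* $|\widehat K_\mu|\le Ck^\mu$ for $r\ge1/k$;
* $|\widehat K_\mu-r^{-\mu}|\le Cr^{-\mu}(kr)^{\min(2\mu,2)-}$ for $\mu>0$ and $1\le r\le1/k$;
* $|\widehat K_0-1|\le C(1+\log r)/|\log k|$.

The corresponding derivatives obey the same bounds. Hence, on $r>1$,
$$\big\|r^{-1/2}(\widehat K_\mu-r^{-\mu})\big\|_{H^1_{-s}}\lesssim\begin{cases}k^{\min(2\mu,\,2,\,\mu+s-1)-},&\mu>0,\\ |\log k|^{-1},&\mu=0.\end{cases} \tag{5.1}$$
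Let $\xi(r)$ be smooth, equal to $1$ at infinity, and supported so far out that the range of $J\xi$ consists of functions vanishing on $\operatorname{supp}w$. Define
$$\tau=\xi\sum_\mu r^{-1/2-\mu}\ell_\mu u,\qquad\tau_z=\xi\sum_\mu r^{-1/2}\widehat K_\mu\,\ell_\mu u,\qquad y=u-J\tau.$$
The functions $h\tau$ and $(h-z)\tau_z$ are supported where $\xi'\ne0$.

**II. The remainder.** We have $Ly=-Jh\tau-B_0\tau$. By (B), (4.2) and (4.3),
$$y\in H^1_{\nu^-},\qquad Ly\in L^2_{(\nu+1)^-},\qquad J^*Ly\in\mathcal H_{(\nu+2)^-},$$
$$J^*y\in\mathcal H_{\nu^-,(\nu+1/2)^-},\qquad\nabla J^*y\in\mathcal H_{(\nu+1)^-,(\nu+1/2)^-}.$$
Choose a smooth positive function $|x|_*$ on $\mathbf X\setminus\{0\}$, homogeneous of degree one and equal to $r$ on each $C_a$. Let $\chi$ be a smooth function of $k|x|_*$, equal to $1$ for $k|x|_*\le1$ and to $0$ for $k|x|_*\ge2$. For small $k$ it commutes with $J$. We claim that
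$$[L(1-\chi)y]+[z\chi y]\lesssim k^{\nu+1/2-2\delta}\le\eta. \tag{5.2}$$
Indeed, $L(1-\chi)y=(1-\chi)Ly+2\nabla\chi\cdot\nabla y+(\Delta\chi)y$. Its $L^2_{1/2+\delta}$ norm is $O(k^{\nu+1/2-\delta-})$.

Up to $O(k^\infty)$, its image under $J^*$ is
$$(1-\chi)J^*Ly+2\nabla\chi\cdot\nabla J^*y+(\Delta\chi)J^*y.$$
In $\mathcal H_{3/2-\delta,\,7/8}$, the neutral components of this are $O(k^{\nu+1/2+\delta-})$ and the Coulomb components are $O(k^{\nu+5/8-})$.

Finally $[z\chi y]\lesssim k^{2-(3/2-\delta-\nu)_+-}$, which suffices because $\nu\le3/2$. This proves (5.2).

Now put $u(z)=J\tau_z+\chi y$. Then
$$e(z)=J\big((h-z)\tau_z-h\tau\big)+B_0(\tau_z-\tau)-L(1-\chi)y-z\chi y.$$
By (B) and (5.1) with $s=\frac32-\delta$, the first two terms are $O(\eta)$ in the norm $[\cdot]$. With (5.2) this proves 1. Part 2 follows from (5.1) and $u(z)-u=J(\tau_z-\tau)-(1-\chi)y$.

**III. The matrix.** We use repeatedly the duality bound
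$$|\langle Jf+v,\psi\rangle|\le C\big(\|f\|_{\mathcal H_{-3/2+\delta,-7/8}}+\|v\|_{L^2_{-1/2-\delta}}\big)[\psi]. \tag{5.3}$$
Put $\tilde u_i=J\tau_i+\chi y_i$. By (5.1), (5.3) and part 1, replacing $u_i(\bar z)$ by $\tilde u_i$ in part 3 costs $O(\eta_i\eta_j)$. Next,
$$\langle\tilde u_i,e_j\rangle=\langle L\tilde u_i,u_j(z)\rangle+\kappa^2\langle\tilde u_i,u_j(z)\rangle.$$
The function $L\tilde u_i=-L(1-\chi)y_i$ is supported in $|x|_*\ge1/k$. On that set the bracket in (5.3) for $u_j(z)$ is $O(k^{\nu_j+1/2-\delta})$. By (5.2), the first term is $O(\eta_i\eta_j)$.

In the second term, (5.1) and (5.2) let us replace $\kappa^2\langle\chi y_i,J\tau_{j,z}\rangle$ by $\kappa^2\langle\chi y_i,J\tau_j\rangle$ at the same cost. What remains is $\kappa^2$ times
$$\langle J\tau_i,J\tau_{j,z}\rangle+\big\{\langle J\tau_i,\chi y_j\rangle+\langle\chi y_i,J\tau_j\rangle+\langle\chi y_i,\chi y_j\rangle\big\}.$$
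Recall that $\tau_i\in\mathcal H_{(\nu_i-1)^-}$ and $y_j\in L^2_{\nu_j^-}$. If $\nu_i+\nu_j>1$, the braces equal their value at $\chi=1$ up to $O(k^{\nu_i+\nu_j-1-})$. Otherwise the braces are themselves of this size. In both cases the error, multiplied by $\kappa^2$, is $O(\eta_i\eta_j)$.

Since $\xi J^*J\xi-1$ decays rapidly in the neutral channels,
$$\langle J\tau_i,J\tau_{j,z}\rangle=\sum_\mu c^\mu_{ij}\int_1^\infty r^{1-\mu}\widehat K_\mu\,dr+C_{ij}+O(\eta_j),$$
where
$$C_{ij}=\lim_{R\to\infty}\Big(\int_{|x|<R}\overline{J\tau_i}\,J\tau_j-\sum_\mu c^\mu_{ij}\int_1^Rr^{1-2\mu}dr\Big).$$
Note that $k^2\eta_j\lesssim\eta_i\eta_j$. The identity $(r^{1-\mu}K_{\mu-1}(\kappa r))'=-\kappa r^{1-\mu}K_\mu(\kappa r)$ gives
$$\kappa^2\int_1^\infty r^{1-\mu}\widehat K_\mu\,dr=\frac{\kappa K_{\mu-1}(\kappa)}{N_\mu}=\gamma_\mu+\frac{\kappa^2}{2\mu-2}+O(k^{\min(2+2\mu,\,4)-}).$$
Here $\gamma_\mu$ is omitted for $\mu\ge2$, and the second term is omitted for $\mu=1$. Only $\mu\ge\max(\nu_i,\nu_j)$ occur, so the error is $O(\eta_i\eta_j)$.

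If $\nu_i+\nu_j>1$, the constants multiplying $\kappa^2$ add up to $\mathcal G_{ij}$, by its definition. If $\nu_i+\nu_j\le1$, then $k^2\lesssim\eta_i\eta_j$ and they can be dropped. This proves 3. ∎

### 5.3 Proof of Theorem 1.2 and Corollary 1.3

It suffices to treat $1<s\le\frac32-\delta$, with $\delta$ arbitrarily small.

**I. A finite-rank formula.** Let $U(z)$ and $e(z)$ be the maps on $\mathbb C^m$ with columns $u_j(z)$ and $e_j(z)$. Since $w^*U(z)=1$,
$$F:=-iR_ww=U(z)-R_we(z),\qquad F^\sharp:=iR_w^*w=U(\bar z)-R_w^*e(\bar z).$$
The resolvent identity for the perturbation $iww^*$ gives
$$R(z)=R_w(z)+FM^{-1}(F^\sharp)^*,\qquad M=-i+w^*R_ww. \tag{5.4}$$
Substituting the formulas for $F$ and $F^\sharp$, and using Proposition 5.1 and Lemma 5.2,
$$M=(F^\sharp)^*e(z)=U(\bar z)^*e(z)-e(\bar z)^*R_we(z)=M_0+\eta\,O(1)\,\eta, \tag{5.5}$$
where $\eta=\operatorname{diag}(\eta_j)$. By the same two results, the $j$th columns of $F$ and $F^\sharp$ differ from $u_j$ in $L^2_{-s}$ by $o(1)$, and also by $O(\eta_jk^{s-3/2})$.

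**II. Part 1.** Order the basis by increasing level and put $D=\operatorname{diag}(d_j)$. If $\nu_j>\nu_i$, then $d_j=o(|d_i|)$. By (1.3),
$$(M_0)_{ij}=O(\min(|d_i|,|d_j|)),\qquad(M_0)_{ij}=d_j(\delta_{ij}+o(1))\ \text{ if }\nu_i=\nu_j. \tag{5.6}$$
Hence $D^{-1/2}MD^{-1/2}\to1$. Factor this matrix into a lower and an upper triangular matrix, both tending to $1$. Because of the ordering, conjugating the first by $D^{1/2}$ and the second by $D^{-1/2}$ preserves these limits. So
$$M^{-1}=(1+o(1))D^{-1}(1+o(1)).$$
With (5.4) this proves part 1.

**III. Part 2.** By (5.6), $D^{-1}M_0$ and $M_0D^{-1}$ are, up to $o(1)$, bounded block triangular matrices with identity blocks on the diagonal. Thus
$$(M_0^{-1})_{ij}=O\big(1/\max(|d_i|,|d_j|)\big).$$
Since $\eta_j/|d_j|=O(k^{-\theta-2\delta})$, both $\eta M_0^{-1}$ and $M_0^{-1}\eta$ are $O(k^{-\theta-2\delta})$. Also $\eta M_0^{-1}\eta\to0$. By (5.5) and a Neumann series,
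$$M^{-1}-M_0^{-1}=O(k^{-2\theta-4\delta}),\qquad\|\eta M^{-1}\|+\|M^{-1}\eta\|=O(k^{-\theta-2\delta}).$$
Replacing the columns of $F$ and $F^\sharp$ by the $u_j$ in (5.4) therefore costs $O(k^{s-3/2-\theta-2\delta})$. Since $k=|z|^{1/2}$, part 2 follows.

**IV. Part 3.** Here $w=0$. The proof of Proposition 5.1 gives $R(z)-R_{\beta(z)}\to0$, where
$$R_\beta=\widetilde R^++\Lambda^+(1+\widehat G_\beta T^+)^{-1}\widehat G_\beta(\Lambda^-)^*$$
is analytic on the polydisc. If all exponents are real there is no parameter, and $R(z)$ converges.

Otherwise $\beta_\sigma(z)$ is a constant multiple of $e^{-i\sigma t}$, where $t=\log(-z)$. So $\Phi(t)=R_{\beta}$ is analytic in $\operatorname{Im}t<0$ and quasi-periodic on horizontal lines. If it were constant on one such line, it would be constant everywhere.

Let $i\sigma$ be the imaginary exponent with the smallest $\sigma$, and let the subscript $0$ refer to $\beta=0$. By (2.4), as $\operatorname{Im}t\to-\infty$,
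$$\Phi(t)=R_0-2i\sigma\beta_\sigma Y^+(Y^-)^*+o(|\beta_\sigma|),$$
where
$$Y^+=\Lambda^+(1+\widehat G_0T^+)^{-1}p_\sigma,\qquad Y^-=\Lambda^-(1+\widehat G_0^*T^-)^{-1}p_\sigma.$$
Since $hp_\sigma=0$, the function $f=(1+\widehat G_0T^+)^{-1}p_\sigma\zeta$ satisfies $(c-c^2g+T^+)f=0$. By (3.2), $J^*Y^+\zeta=f$, which is nonzero for $\zeta\ne0$. So $Y^+$ is injective, and likewise $Y^-$. Hence $\Phi$ is not constant. ∎

*Proof of Corollary 1.3.* The exponents are $\frac12,\frac32,\dots$. So the resonance states have level $\frac12$, the eigenfunctions have level $\frac32$, and $\theta=0$.

By adding eigenfunctions to the resonance states, we can arrange that $\mathcal G_{ij}=0$ between the two levels. Since $\gamma_{1/2}=\kappa$ and $\gamma_{3/2}=-\kappa^3$,
$$M_0=\kappa\oplus\kappa^2(1-\kappa\,\ell^*\ell).$$
Invert this matrix and use $\kappa^{-1}=i/\sqrt z$. The last assertion follows from Theorem 1.1.2 with $\nu=3/2$. ∎

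**Remark.** By the analogue of (3.1) for $L$, the expansions also hold in $\mathcal L(H^{-1}_s,H^1_{-s})$, the topology used in [SW]. The lower half-plane is covered by taking adjoints.

## 6. An eigenfunction with slow decay

*Proof of Proposition 1.4.* We perturb a coupling constant threshold of the kind studied in [KS]. Let $\mathbf e=(1,0,0)$ and
$$V_\varepsilon(y)=-(2+\varepsilon)|y|^{-1}+|y-\mathbf e|^{-1}+|y+\mathbf e|^{-1}.$$
Then $V_0=O(|y|^{-3})$ at infinity. "Odd" will mean odd in $y_3$.

We use two standard facts. The operator $(-\Delta)^{-1}$ maps the odd part of $L^2_2$ boundedly into $H^1$. For odd $\varphi\in L^2_3$, we have $(-\Delta)^{-1}\varphi\in L^2_{1/2}$ if and only if $\int y_3\varphi=0$.

**I. A one-body threshold.** Let $\alpha_0^{-1}>0$ be the top eigenvalue of the compact operator $-|\nabla|^{-1}V_0|\nabla|^{-1}$ on odd functions. By the variational principle in a half-space, it is simple. It gives a solution $f_0\in\dot H^1$ of $(-\Delta+\alpha_0V_0)f_0=0$ with $y_3f_0>0$ for $y_3\ne0$. By the first fact, $f_0\in H^1$.

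The function $F(r)=\int_{\mathbb S^2}\omega_3f_0(r\omega)\,d\omega$ is positive. Because the integrand is nonnegative,
$$F''+2r^{-1}F'-2r^{-2}F=O(r^{-3})F.$$
A nontrivial solution of such an equation is asymptotic to a nonzero multiple of $r$ or of $r^{-2}$. So $f_0\notin L^2_{1/2}$, and therefore $\int y_3V_0f_0\ne0$.

**II. The Hamiltonian.** Take two particles of mass $\frac12$ with charges $-\alpha_1t$ and $-\alpha t$. Place nuclei of charge $2/t+\alpha_1t$ at $0$ and of charge $-1/t$ at $\pm\mathbf e$. With $\varepsilon=\alpha_1t^2$,
$$H=\big(-\Delta_x+\alpha_1V_\varepsilon(x)\big)+\big(-\Delta_y+\alpha V_\varepsilon(y)\big)+\alpha\varepsilon|x-y|^{-1}.$$
For large $\alpha_1$, the operator $-\Delta+\alpha_1V_0$ has ground state energy $-\alpha_1^2(1+o(1))$, and the rest of its spectrum lies above $-\alpha_1^2/4$. Fix $\alpha_1$ so that this gap exceeds $2+|\inf\sigma(-\Delta+\alpha_0V_0)|$.

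Let $(\varepsilon,\alpha)$ be near $(0,\alpha_0)$, with $\varepsilon>0$. Let $\lambda_0$ and $\phi$ be the ground state energy and the normalized ground state of the first bracket. Then $\lambda_0$ is the lowest threshold and has a single channel. The first particle and the nuclei have total charge zero, so $Z_a=0$. The function $\phi$ is even under each coordinate reflection, so $Q_a=0$.

With $\Pi'=1-|\phi\rangle\langle\phi|\otimes1$, the operator $L'=\Pi'L\Pi'$ satisfies $L'\ge1$ on $\operatorname{ran}\Pi'$.

**III. The effective equation.** Put $\Xi f=\Pi'|x-y|^{-1}\phi(x)f(y)$ and
$$\mathcal U=\alpha V_0+\alpha\varepsilon\big(\phi^2*|\cdot|^{-1}-|\cdot|^{-1}\big)-\alpha^2\varepsilon^2\,\Xi^*L'^{-1}\Xi.$$
The map $\Xi$ improves weights in $y$ by $2$, and $L'^{-1}$ preserves them. The middle term is $O(\varepsilon|y|^{-3})$ at infinity. So $\mathcal U$ preserves oddness, depends continuously on $\alpha$, and satisfies
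$$\mathcal U-\alpha V_0=O(\varepsilon)\quad\text{in }\mathcal L(H^1_m,L^2_{m+3}),\qquad m=-1,0.$$
The top eigenvalue of the compact operator $-|\nabla|^{-1}\mathcal U|\nabla|^{-1}$ on odd functions is thus $\alpha/\alpha_0+O(\varepsilon)$. By continuity it equals $1$ for some $\alpha=\alpha_0+O(\varepsilon)$.

For this $\alpha$ we get odd solutions of $(-\Delta+\mathcal U)f_\varepsilon=0$. Since the eigenvalue at $\varepsilon=0$ is simple, they can be normalized so that $f_\varepsilon\to f_0$ in $\dot H^1\subset H^1_{-1}$. Then $\mathcal Uf_\varepsilon$ converges in $L^2_2$, so $f_\varepsilon$ converges in $H^1$, and so $\mathcal Uf_\varepsilon$ converges in $L^2_3$. Consequently
$$\int y_3\,\mathcal Uf_\varepsilon\to\alpha_0\int y_3V_0f_0\ne0.$$
For small $\varepsilon>0$ we thus have $f_\varepsilon\in H^1\setminus L^2_{1/2}$. The function
$$u=\phi\otimes f_\varepsilon-\alpha\varepsilon L'^{-1}\Xi f_\varepsilon$$
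is an eigenfunction of $H$ at $\lambda_0$. Its component along $\phi$ is $f_\varepsilon$, so $u\notin L^2_{1/2}$. ∎
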